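# Uphill migration in coupled driven rings: exact phase diagram and sharp density thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rings exchange particles through a few channels, and a drift acts on one of them. For independent walkers and two channels, Cirillo, Colangeli and Dickman found that the drift moves mass between the rings. We obtain this mass in closed form and determine its sign for all parameters. We then allow any number of channels with arbitrary rates, with or without exclusion, and derive the stationary densities on large rings. Unless all channels have the same bias, a strong drive always expels independent walkers from the driven ring. With exclusion, it expels particles for every such arrangement of channels if and only if the density is at most 1/3. It attracts them for every such arrangement if and only if the density is at least 2/3.

## I. Introduction

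Driving one part of a lattice gas can move particles across the boundary of that part, even when the drive is parallel to the boundary. This uphill migration was observed with nearest-neighbor exclusion in [1,2], and it bears on the definition of a nonequilibrium chemical potential [3]. On the ladder of [1], particles favor the undriven lane at low density and the driven lane at high density.

Cirillo, Colangeli and Dickman [4] showed that migration needs no interaction. Their model consists of independent walkers on two rings joined by two oppositely biased channels. They solved the stationary equations for selected parameters and found migration in both directions. They also gave a gambler's ruin estimate that is accurate for extreme channel bias. They did not give a general criterion for the direction, and did not treat more channels or exclusion.

We address these three questions.

- For the model of [4], we give an exact formula and the complete phase diagram (Theorem 2).
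- For any number of channels, we find the stationary densities on large rings, both for independent walkers and for the exclusion process (Theorem 1).
- We deduce laws for the direction of migration that hold regardless of the channels, with sharp thresholds at densities 1/3 and 2/3. With exclusion in the geometry of [4], the direction reverses exactly at half filling (Theorem 3).

Closed systems with driven and diffusive segments in series have been studied by mean-field theory and simulation [5,6]. A biased bond in a diffusive ring acts as a battery that fixes a jump in chemical potential [7,8], and our channels play the same role. Uphill currents in open systems are analyzed in [9,10]. Our proof for exclusion starts from the standard entropy production method [11,12]. Its further steps are a bound that excludes shocks in the driven ring, which uses an exponential of the height function as in Gärtner's transform [13], and a Lyapunov function of Lur'e type for the mass in that ring.

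Section II introduces the model and states its stationary solution. Sections III A and III B determine the direction of migration. Sections III C–E prove the stationary solution for exclusion, and Sec. IV concludes.

## II. Model and stationary solution

Take two copies of $\mathbb Z_L$, with $L\ge3$. The occupation numbers are $\eta_x$ on the *lower ring* and $\zeta_x$ on the *upper ring*. Particles jump from $x$ to $x\pm1$ at rate $\frac12$ on the lower ring and at rate $\frac12\pm\varepsilon$ on the upper ring, where $0\le\varepsilon\le\frac12$.

There are $k\ge2$ *channels*, at distinct positions $x_1,\dots,x_k$ in cyclic order. At $x_c$ a particle jumps down at rate $\sigma_c>0$ and up at rate $\psi_c>0$. The *bias* of the channel is $t_c=\sigma_c/\psi_c$, and $d_c$ is the length of the arc from $x_c$ to $x_{c+1}$. The geometry of [4] is
$$
k=2,\quad d_1=\Delta,\quad (\sigma_1,\psi_1)=(\sigma,\psi),\quad(\sigma_2,\psi_2)=(\psi,\sigma). \tag{1}
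$$

The $N$ particles are either independent or subject to *exclusion*, meaning that jumps to occupied sites are suppressed. We write $\mathcal L$ for the generator, $\langle\cdot\rangle$ for the average in the unique stationary state $\mu$, and a bar for the spatial average over a ring. The *mass displacement* is
$$
\chi=\frac LN\langle\bar\eta-\bar\zeta\rangle .
$$
If all $t_c$ are equal, the equilibrium state at $\varepsilon=0$ is uniform along each ring and remains stationary for every $\varepsilon$. The drive then moves no mass.

For both dynamics $\mathcal L\eta_x=\frac12\nabla^2\eta_x$ away from the channels, where $\nabla^2$ is the discrete Laplacian. Hence $\langle\eta_x\rangle$ is exactly linear on each arc, and
$$
\langle\bar\eta\rangle=\sum_c\frac{d_{c-1}+d_c}{2L}\langle\eta_{x_c}\rangle. \tag{2}
$$

In the *large-ring limit* the channel rates are fixed, $L\to\infty$, $d_c/L\to\delta_c>0$, and $N/2L\to\rho>0$, with $\rho<1$ under exclusion. The drift may depend on $L$. Put $w_c=(\delta_{c-1}+\delta_c)/2$, so that $\sum_cw_c=1$, and define
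$$
\varphi_c(v)=t_cv\quad\text{(independent)},\qquad
\varphi_c(v)=\frac{t_cv}{1-v+t_cv}\quad\text{(exclusion)},
$$
$$
T(v)=v+\sum_cw_c\varphi_c(v).
$$
These functions are increasing, so the following equations define $v_c$, $v_0$ and $v_\infty$ uniquely:
$$
v_c+\varphi_c(v_c)=2\rho,\qquad v_0=\sum_cw_cv_c,\qquad T(v_\infty)=2\rho. \tag{3}
$$

**Theorem 1.** *For both dynamics, the following hold in the large-ring limit.*

*(i) Weak drive. If $\varepsilon L\to0$, then $\langle\eta_{x_c}\rangle\to\varphi_c(v_c)$ and $\chi\to\chi_0:=1-v_0/\rho$.*

*(ii) Strong drive. If $\varepsilon L\to\infty$, then $\langle\zeta_x\rangle\to v_\infty$ uniformly in $x$, $\langle\eta_{x_c}\rangle\to\varphi_c(v_\infty)$, and $\chi\to\chi_\infty:=1-v_\infty/\rho$.*

Part (ii) covers every fixed $\varepsilon>0$. Switching on such a drive therefore transfers a fraction $(\chi_\infty-\chi_0)/2$ of the particles to the undriven ring.

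*Proof for independent walkers.* Let $\tanh h=2\varepsilon$. For $0\le x<L$ set
$$
\tau_\varepsilon(x)=\frac1{2\varepsilon}\Big[\frac xL-\frac{e^{2hx}-1}{e^{2hL}-1}\Big],
$$
with the limiting values $\tau_0(x)=x(L-x)/L$ and $\tau_{1/2}(x)=x/L$. Extend it periodically. Then $L\tau_\varepsilon(x)$ is the gambler's ruin time needed to reach $x$ from $0$ on a ring [14], and
$$
(\tfrac12+\varepsilon)\tau_\varepsilon(x-1)+(\tfrac12-\varepsilon)\tau_\varepsilon(x+1)-\tau_\varepsilon(x)=\delta_{x,0}-1/L .
$$
The channel currents $J_c=\sigma_c\langle\zeta_{x_c}\rangle-\psi_c\langle\eta_{x_c}\rangle$ sum to zero. The stationary equations therefore give
$$
\langle\eta_x\rangle=\langle\bar\eta\rangle-\sum_cJ_c\tau_0(x-x_c),\qquad
\langle\zeta_x\rangle=\langle\bar\zeta\rangle+\sum_cJ_c\tau_\varepsilon(x-x_c). \tag{4}
$$

The lower profile is nonnegative, linear on arcs of length of order $L$, and has bounded mean. Its slopes are thus $O(1/L)$, and so are the $J_c$. Consequently $\langle\eta_{x_c}\rangle=t_c\langle\zeta_{x_c}\rangle+O(1/L)$.

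If $\varepsilon L\to0$, Taylor expansion gives $\tau_\varepsilon-\tau_0=O(\varepsilon L^2)$. Then (4) yields $\langle\eta_x+\zeta_x\rangle\to2\rho$, and (i) follows from (2).

If $\varepsilon L\to\infty$, the bound $|\tau_\varepsilon|\le1/2\varepsilon$ gives $\langle\zeta_x\rangle-\langle\bar\zeta\rangle\to0$ uniformly. Then (2) yields $T(\langle\bar\zeta\rangle)\to2\rho$, which proves (ii). ∎

With exclusion the equations for the upper profile do not close. That case is proved in Secs. III C–E.

## III. Results

### A. Mass displacement and gambler's ruin: two channels

Consider independent walkers in the geometry (1). Relabeling the channels if necessary, assume $\sigma>\psi$. Put
$$
\kappa=\frac{\sigma-\psi}{\sigma+\psi},\qquad m=L-2\Delta,\qquad R=\frac{\Delta(L-\Delta)}L,
$$
$$
S=\coth h\,\frac{\sinh(\Delta h)\sinh((L-\Delta)h)}{\sinh Lh},\qquad
D=\frac{\coth h}2\Big(\frac mL-\frac{\sinh mh}{\sinh Lh}\Big).
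$$
At $\varepsilon=0$ and $\varepsilon=\frac12$ these are understood as limits.

**Theorem 2.** *For all $L$, $\Delta$, $\varepsilon$, $\sigma$ and $\psi$,*
$$
\chi=\kappa\,\frac{\kappa(R-S)-D}{2/(\sigma+\psi)+R+S+\kappa D}. \tag{5}
$$
*For $0<\varepsilon<\frac12$ its sign is as follows.*

*(a) If $\Delta\ge L/2$, then $\chi>0$.*

*(b) If $\Delta<L/2$ and $\sigma(\Delta-1)(L-\Delta)\le\psi\Delta(L-\Delta-1)$, then $\chi<0$.*

*(c) Otherwise there is a unique critical drift $\varepsilon_*\in(0,\frac12)$, with $\chi<0$ below it and $\chi>0$ above it. It depends on the rates only through $\sigma/\psi$.*

*Proof.* Let $A=\tau_\varepsilon(\Delta)=S-D$, $B=\tau_\varepsilon(L-\Delta)=S+D$, and $J=J_1=-J_2$. Inserting (4) into the definitions of $J_1$ and $J_2$ gives
$$
J(1+\sigma B+\psi R)=\sigma\langle\bar\zeta\rangle-\psi\langle\bar\eta\rangle,\qquad
J(1+\sigma R+\psi A)=\sigma\langle\bar\eta\rangle-\psi\langle\bar\zeta\rangle .
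$$
Dividing the difference by the sum gives (5). Its denominator is positive because $A,B>0$.

For (a), we use $\tanh nh\le n\tanh h$, which is strict for $n\ge2$. It gives
$$
S=\frac{\coth h}{\coth\Delta h+\coth(L-\Delta)h}<R .
$$
For $m\le0$, convexity of $\sinh$ on $[0,\infty)$ gives $D\le0$. Hence $\chi>0$.

Now let $1\le m\le L-2$. The sign of $\chi$ is that of
$$
F(h)=2\kappa R\sinh h\sinh Lh+\cosh h\Big[\kappa(\cosh mh-\cosh Lh)+\sinh mh-\frac mL\sinh Lh\Big],
$$
which equals $2\sinh h\sinh Lh\,[\kappa(R-S)-D]$. Since $4RL=L^2-m^2$,
$$
F(h)=-\tfrac16m(L^2-m^2)h^3+O(h^4). \tag{6}
$$
The function $4F$ is a combination of exponentials $e^{jh}$ with the following coefficients.

| $j$ | coefficient | sign |
|---|---|---|
| $L+1$ | $a_*=\kappa(2R-1)-m/L$ | either |
| $L-1$ | $-\kappa(2R+1)-m/L$ | $-$ |
| $m+1,\ m-1$ | $\kappa+1$ | $+$ |
| $-m+1,\ -m-1$ | $\kappa-1$ | $-$ |
| $-L+1$ | $-\kappa(2R+1)+m/L$ | either |
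| $-L-1$ | $\kappa(2R-1)+m/L$ | $+$ |

The exponents are listed in nonincreasing order, and merging equal ones cannot add a sign change. There are thus at most three sign changes if $a_*\le0$, and at most four if $a_*>0$. By Descartes' rule of signs in the variable $e^h$, these numbers bound the real zeros of $F$, counted with multiplicity.

By (6), three zeros lie at $h=0$, and $F<0$ for small $h>0$. If $a_*\le0$, there is no other zero. If $a_*>0$, then $F\to+\infty$ as $h\to\infty$, so there is exactly one positive zero. Finally,
$$
\tfrac12L(\sigma+\psi)a_*=\sigma(\Delta-1)(L-\Delta)-\psi\Delta(L-\Delta-1).\qquad∎
$$

For $L=50$, $\Delta=25$, $\varepsilon=0.05$, $\sigma=10$ and $\psi=1$, formula (5) gives $\chi\approx0.2875$. The value quoted in [4] is $0.2874$. As $\sigma\to\infty$ and $\psi\to0$, (5) reduces to $(R-B)/(R+B)$, which is the gambler's ruin picture of [4].

### B. Mass displacement: arbitrary channels and exclusion

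**Theorem 3.** *Suppose that the biases $t_c$ are not all equal.*

*(a) For independent walkers, $\chi_\infty>\chi_0$.*

*(b) With exclusion, $\chi_\infty>\chi_0$ if $\rho\le\frac13$, and $\chi_\infty<\chi_0$ if $\rho\ge\frac23$.*

*(c) With exclusion and any $\rho\in(\frac13,\frac23)$, both signs of $\chi_\infty-\chi_0$ occur, already with three channels.*

*(d) With exclusion in the geometry (1), $\chi_0=0$ and*
$$
\chi_\infty=\frac{(\sigma-\psi)^2\,v(1-v)(1-2v)}{4\rho\,[\sigma\psi+(\sigma-\psi)^2v(1-v)]},\qquad v=v_\infty. \tag{7}
$$
*This has the sign of $\frac12-\rho$.*

*Proof.* Part (a) is Jensen's inequality:
$$
v_0=\sum_c\frac{2\rho\, w_c}{1+t_c}>\frac{2\rho}{1+\sum_cw_ct_c}=v_\infty .
$$

With exclusion, $\chi_\infty-\chi_0$ has the sign of $T(v_0)-2\rho$, because $T$ is increasing. Write
$$
v=v_0,\quad u=2\rho-v,\quad a=v(1-v),\quad b=u(1-u),\quad s_c=v_c-v .
$$
Then $u,v\in(0,1)$ and $\sum_cw_cs_c=0$, and the $s_c$ do not all vanish. By (3),
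$$
t_c=\frac{(u-s_c)(1-v-s_c)}{(v+s_c)(1-u+s_c)},\qquad\text{so}\qquad
\varphi_c(v)=\frac{v(u-s_c)(1-v-s_c)}{Q_c},
$$
where $Q_c=a+(1-2\rho)s_c+s_c^2$. This is positive, since $\varphi_c(v)$ and the numerator are. Expanding gives
$$
\varphi_c(v)-u+\frac{a+b}a\,s_c=\frac{s_c^2}{aQ_c}\big[a(v-u)+(a+b)(1-2\rho+s_c)\big].
$$
Since $u+v=2\rho$, we have $a(v-u)+(a+b)(1-2\rho-v)=2\rho[(1-2\rho)^2-uv]$. Averaging with the weights $w_c$ yields the identity
$$
T(v_0)-2\rho=\sum_c\frac{w_cs_c^2}{aQ_c}\Big\{2\rho\big[(1-2\rho)^2-uv\big]+(a+b)v_c\Big\}. \tag{8}
$$

If $\rho\le\frac13$, then $uv\le\rho^2\le(1-2\rho)^2$, so (8) is positive. Equations (3) are invariant under $\rho\to1-\rho$, $v\to1-v$, $t_c\to1/t_c$. This gives the case $\rho\ge\frac23$ and completes (b).

For (c), take $k=3$, $t_1=t_3=1$ and $\delta_1=\delta_2=w$. Then $w_2=w$ and $v_1=v_3=\rho$. As $w\to0$, the quantities $u-\rho$, $v-\rho$, $s_1$ and $s_3$ are $O(w)$. Hence (8) becomes
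$$
\frac{2w(v_2-\rho)^2}{Q_2}\,(v_2+1-3\rho)+O(w^2),
$$
with $Q_2$ tending to a positive limit. As $t_2$ varies, $v_2$ covers the interval $(\max\{0,2\rho-1\},\min\{1,2\rho\})$. For $\frac13<\rho<\frac23$ this interval contains $3\rho-1$, so both signs occur.

In (d), $w_1=w_2=\frac12$ and $\varphi_2=\varphi_1^{-1}$. Thus $v_1+v_2=2\rho$ and $\chi_0=0$. Formula (7) is the relation $2\rho\chi_\infty=T(v_\infty)-2v_\infty$ written out. Since $T(\frac12)=1$, the numbers $v_\infty$ and $\rho$ lie on the same side of $\frac12$. ∎

The mechanism can be read from (3). Without drive, the upper ring is depleted near the channels that drain it most strongly. A strong drive removes this depletion and presents the same density to every channel. For independent walkers this always increases the mass in the lower ring. With exclusion the response $\varphi_c$ saturates, which allows the direction to reverse.

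### C. Density profiles: local equilibrium and weak drive

We now prove Theorem 1 for exclusion. Throughout, $L$ is large. Constants $C$ and $O(\cdot)$ terms do not depend on $L$, $N$ or $\varepsilon$.

For a pair of sites $b$, let $F^b$ denote the function $F$ evaluated after exchanging their occupations. Put
$$
q_b^2=\sum_\omega\big(\sqrt{\mu^b}-\sqrt\mu\big)^2,
$$
where the sum runs over $N$-particle configurations. The instantaneous current in channel $c$ is $j_c=\sigma_c\zeta_{x_c}(1-\eta_{x_c})-\psi_c\eta_{x_c}(1-\zeta_{x_c})$.

**Lemma 1.** *Summing over the bonds of both rings, $\sum_bq_b^2\le C/L$. If $F$ is invariant under exchange across channel $c$, then $|\langle j_cF\rangle|\le CL^{-1/2}\|F\|_\infty$.*

*Proof.* Let $\lambda_x$ interpolate the values $\log t_c$ linearly between the channels. Let $\nu$ be the probability on $N$-particle configurations proportional to $\exp\sum_x\lambda_x\eta_x$. It satisfies detailed balance for the channels and is invariant for the upper-ring dynamics. Moreover $\nu^b=\nu$ for upper bonds, and $|\nu^b/\nu-1|\le C/L$ for lower bonds.

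Put $f=\mu/\nu$. For a ring bond or a channel $b$, put $e_b^2=\sum_\omega\nu(\sqrt{f^b}-\sqrt f)^2$. Let $r(\omega,\omega')$ be the transition rates. From $\langle\mathcal L\log f\rangle=0$ and $\log y\le2(\sqrt y-1)$ we get
$$
\sum_{\omega,\omega'}\nu(\omega)r(\omega,\omega')\big(\sqrt{f(\omega')}-\sqrt{f(\omega)}\big)^2
\le\sum_\omega\nu\,\mathcal Lf
=\frac14\sum_{b\text{ lower}}\sum_\omega(\nu-\nu^b)(f^b-f).
$$
The left side is at least $C^{-1}\sum_be_b^2$. This is uniform in $\varepsilon$, because the two rates across an upper bond sum to one. By Cauchy–Schwarz the right side is at most
$$
\frac CL\sum_{b\text{ lower}}e_b\le CL^{-1/2}\Big(\sum_be_b^2\Big)^{1/2}.
$$
Hence $\sum_be_b^2\le C/L$. The first claim follows, since $q_b\le e_b+C/L$ on ring bonds.

For the second claim let $b$ be channel $c$. Detailed balance gives
$$
\langle j_cF\rangle=\sigma_c\sum_\omega\nu\,\zeta_{x_c}(1-\eta_{x_c})(f-f^b)F,
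$$
whose modulus is at most $Ce_b\|F\|_\infty$. ∎

An exchange of two sites $x,y$ of one ring is a product of adjacent exchanges that uses each bond between them at most twice. Exchanges act isometrically on $\ell^2$. The triangle and Cauchy–Schwarz inequalities therefore give, for $b=\{x,y\}$ and any $F$,
$$
q_b\le C\sqrt{|x-y|/L},\qquad
|\langle F^b-F\rangle|\le q_b\big(\langle F^2\rangle^{1/2}+\langle(F^b)^2\rangle^{1/2}\big). \tag{9}
$$

Let $n=\lceil L^{1/3}\rceil$ and define the block averages
$$
U_x=\frac1n\sum_{i=1}^n\eta_{x+i},\qquad V_x=\frac1n\sum_{i=1}^n\zeta_{x+i}.
$$
Suppose that $F$ is $O(1)$ and changes by $O(1/n)$ under any exchange in the lower ring. Applying (9) to $\eta_xF$ gives the *replacement rule*
$$
\langle(\eta_x-\eta_y)F\rangle=O\big(L^{-1/3}+\sqrt{|x-y|/L}\big),\qquad
\langle(\eta_x-U_x)F\rangle=O(L^{-1/3}). \tag{10}
$$
The same holds in the upper ring. Taking $F=U_x-U_y$ or $F=V_x-V_y$, we obtain
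$$
\langle(U_x-U_y)^2\rangle+\langle(V_x-V_y)^2\rangle\le C\big(L^{-1/3}+\sqrt{|x-y|/L}\big). \tag{11}
$$

Next write $U=U_{x_c}$ and $V=V_{x_c}$, and take
$$
F=\sigma_cV(1-U)-\psi_cU(1-V)=[\sigma_cV+\psi_c(1-V)]\,[\varphi_c(V)-U].
$$
Replace $\eta_{x_c}$ and then $\zeta_{x_c}$ in $j_c$ by (10). This gives $\langle j_cF\rangle=\langle F^2\rangle+O(L^{-1/3})$. By Lemma 1,
$$
\big\langle(U_{x_c}-\varphi_c(V_{x_c}))^2\big\rangle\le CL^{-1/3}. \tag{12}
$$

*Proof of Theorem 1(i).* Fix an integer $j\neq0$ and let $X_j=L^{-1}\sum_xe^{2\pi ijx/L}(\eta_x+\zeta_x)$. Channel jumps leave $X_j$ unchanged, and ring jumps change it by $O(L^{-2})$. With constants depending on $j$,
$$
\mathcal L|X_j|^2=-2\big(1-\cos\tfrac{2\pi j}L\big)|X_j|^2+O(\varepsilon/L+L^{-3}).
$$
Stationarity gives $\langle|X_j|^2\rangle=O(\varepsilon L+1/L)\to0$.

Average $U_y+V_y$ over $y$ with the Fejér kernel of order $M$ centered at $x_c$. The result is $N/L$ plus a bounded combination of finitely many $X_j$, so it tends to $2\rho$ in mean square. By (11), its mean square distance from $U_{x_c}+V_{x_c}$ vanishes as $L\to\infty$ and then $M\to\infty$.

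Thus $U_{x_c}+V_{x_c}\to2\rho$ in mean square. Together with (12), this gives $V_{x_c}\to v_c$ and $U_{x_c}\to\varphi_c(v_c)$. Equations (10) and (2) finish the proof. ∎

### D. Density profile in the driven ring

Put $P=\varepsilon L$ and assume $P\to\infty$. Recall that $P\le L/2$.

**Lemma 2.** *Uniformly in $x$, $\langle(V_x-\bar\zeta)^2\rangle\le CP^{-1/12}$.*

*Proof.* Put $\beta=P^{1/2}/L$ and $\ell=\lceil LP^{-3/4}\rceil$. Let $\theta_x=\sum_c(1-|x-x_c|/\ell)_+$, a sum of disjoint tents. Since $\theta_{x_c}=1$, the field $\gamma_x=\zeta_x+\theta_x\eta_x$ is unchanged by channel jumps.

Let $K$ be the periodic function equal to $(L-1-2x)/2L$ for $0\le x<L$. Then $|K|\le\frac12$ and $K(x)-K(x-1)=\delta_{x,0}-1/L$. Define
$$
H_x=\sum_yK(x-y)\gamma_y,\qquad
\Phi=\frac1\beta\log\sum_xe^{\beta H_x},\qquad
\pi_x=e^{\beta(H_x-\Phi)}.
$$
Thus $\Phi$ is a smoothed maximum of the height $H$, and $\pi$ is a probability on the ring. Since $H_x-H_{x-1}=\gamma_x-\bar\gamma$,
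$$
\pi_x-\pi_{x-1}=\beta\pi_x(\gamma_x-\bar\gamma)+O(\beta^2\pi_x). \tag{13}
$$
Hence $\sum_x|\pi_x-\pi_{x-1}|\le C\beta$ and $\max_x\pi_x\le1/L+C\beta\le C\beta$.

*Step 1: stationarity of $\Phi$.* If $H$ changes by a bounded vector $Z$, then $\Phi$ changes by $\sum_x\pi_xZ_x+O(\beta\operatorname{Var}_\pi Z)$. A jump from $y$ to $y+1$ has
$$
Z_x=\begin{cases}1/L-\delta_{x,y}&\text{(upper ring)},\\ \theta_y(1/L-\delta_{x,y})+(\theta_{y+1}-\theta_y)K(x-y-1)&\text{(lower ring)},\end{cases}
$$
and the reverse jump has $-Z$. In both cases $\operatorname{Var}_\pi Z\le C[\pi_y+(\theta_{y+1}-\theta_y)^2]$. These remainders sum to $O(\beta)$.

Put $g_y=\sum_x\pi_xK(x-y)$, so that $|g_y|\le\frac12$ and $g_{y+1}-g_y=1/L-\pi_y$. Summation by parts gives
$$
\mathcal L\Phi=\frac12\sum_y\big[\eta_y\nabla^2(\theta g)_y+\zeta_y\nabla^2g_y\big]
+\varepsilon\sum_y\Big(\frac1L-\pi_y\Big)(\zeta_y+\zeta_{y+1}-2\zeta_y\zeta_{y+1})+O(\beta).
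$$
The first sum is $O(\beta+1/\ell)$. Indeed, $\sum|\nabla^2g|\le C\beta$, $\sum|\nabla g|\le2$, $|\nabla\theta|\le1/\ell$ and $\sum|\nabla^2\theta|\le C/\ell$.

Set $\xi_y=\zeta_y-\bar\zeta$. Since $\langle\mathcal L\Phi\rangle=0$ and $(\beta+1/\ell)/\varepsilon=O(P^{-1/4})$,
$$
\Big\langle\sum_y\Big(\frac1L-\pi_y\Big)\big[(1-2\bar\zeta)(\xi_y+\xi_{y+1})-2\xi_y\xi_{y+1}\big]\Big\rangle=O(P^{-1/4}). \tag{14}
$$

*Step 2: the terms weighted by $\pi$ are small.* We have $\sum_y\pi_y\theta_y\le C\beta\ell$ and $\bar\theta\le C\ell/L\le C\beta\ell$. So (13) implies
$$
\sum_y\Big|\pi_y\xi_y-\frac{\pi_y-\pi_{y-1}}\beta\Big|\le C\beta\ell\le CP^{-1/4}.
$$
By telescoping, $\sum\pi_y\xi_y$ is $O(P^{-1/4})$. So is $\sum\pi_y\xi_{y+1}$, which differs from it by $O(\beta)$. Summation by parts also gives
$$
\sum_y\pi_y\xi_y\xi_{y+1}=\frac1\beta\sum_yF_y+O(P^{-1/4}),\qquad F_y=\pi_y(\zeta_{y+1}-\zeta_{y+2}).
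$$

Let $b$ be the upper bond $\{y+1,y+2\}$. A nontrivial exchange across $b$ divides $\pi_y$ by $1+\pi_{y+1}(e^{\pm\beta}-1)=1+O(\beta^2)$. Thus $F_y^b=-F_y+O(\beta^2\pi_y)$, and (9) gives
$$
|\langle F_y\rangle|\le Cq_b\langle\pi_y^2\rangle^{1/2}+C\beta^2\langle\pi_y\rangle .
$$
Now sum over $y$, using Cauchy–Schwarz, Lemma 1 and $\sum\pi_y^2\le C\beta$. We get
$$
\frac1\beta\Big|\sum_y\langle F_y\rangle\Big|\le C(\beta L)^{-1/2}+C\beta\le CP^{-1/4}.
$$
As $\sum\xi_y=0$, equation (14) reduces to
$$
\frac1L\sum_y\langle\xi_y\xi_{y+1}\rangle=O(P^{-1/4}). \tag{15}
$$

*Step 3: block averages.* Any two distinct sites of the block defining $V_y$ are carried to $\{y,y+1\}$ by at most two exchanges of range at most $n$. These exchanges preserve $\bar\zeta$. By (9),
$$
\langle(V_y-\bar\zeta)^2\rangle=\langle\xi_y\xi_{y+1}\rangle+O(L^{-1/3}).
$$
By (15), the spatial average of the nonnegative left side is $O(P^{-1/4})$. Hence some $y$ within distance $LP^{-1/6}$ of $x$ has $\langle(V_y-\bar\zeta)^2\rangle\le CP^{-1/12}$. Inequality (11) transfers this bound to $x$. ∎

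### E. Mass balance under strong drive

The upper profile is flat, but its level $\bar\zeta$ is still a random variable. Since $T$ is nonlinear, we must show that this level concentrates.

**Lemma 3.** *If $\varepsilon L\to\infty$, then $\bar\zeta\to v_\infty$ in mean square.*

*Proof.* Fix $M\ge2$. The constants $C$ below do not depend on $M$, while $o(1)$ refers to $L\to\infty$ at fixed $M$. For each arc $c$ and each odd $r\le M$, define
$$
y_{c,r}=\tan\frac{\pi r}{2d_c}\sum_{i=1}^{d_c-1}\sin\frac{\pi ri}{d_c}\;\eta_{x_c+i},\qquad p_{c,r}=\frac{8\delta_c}{\pi^2r^2}.
$$
Summation by parts gives the exact relation
$$
\mathcal Ly_{c,r}=-\Big(1-\cos\frac{\pi r}{d_c}\Big)\Big(y_{c,r}-\frac{\eta_{x_c}+\eta_{x_{c+1}}}2\Big). \tag{16}
$$

The partial Fourier sum $\sum_{r\le M,\,r\text{ odd}}\frac4{\pi r}\sin\pi rs$ differs from $1$ on $(0,1)$ by at most $C\min\{1,(M\sin\pi s)^{-1}\}$. Integrating this bound, and writing $\alpha_M=M^{-1}\log M$, we have for every configuration
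$$
\Big|\bar\eta-\sum_{c,r}p_{c,r}y_{c,r}\Big|\le C\alpha_M+o(1). \tag{17}
$$
Thus $z=N/L-\sum p_{c,r}y_{c,r}$ satisfies $|z-\bar\zeta|\le C\alpha_M+o(1)$.

Let $\Theta_c=(\varphi_c+\varphi_{c+1})/2$ on $[0,1]$. Extend it linearly to $\mathbb R$, so that its slope lies between two positive constants. Consider
$$
\Psi=\frac{z^2}2+\sum_{c,r}p_{c,r}\int_0^{y_{c,r}}\Theta_c^{-1}(s)\,ds .
$$
Only lower-ring jumps change the $y_{c,r}$. At fixed $M$ each such jump changes them by $O(L^{-2})$, so the second-order terms in $L^2\mathcal L\Psi$ are $o(1)$. Also, $L^2p_{c,r}(1-\cos\frac{\pi r}{d_c})\to4/\delta_c$. Therefore (16) and $\langle\mathcal L\Psi\rangle=0$ give
$$
\sum_{c,r}\frac1{\delta_c}\Big\langle\Big(y_{c,r}-\frac{\eta_{x_c}+\eta_{x_{c+1}}}2\Big)\big(\Theta_c^{-1}(y_{c,r})-z\big)\Big\rangle=o(1).
$$

At fixed $M$, the last factor is bounded and changes by $O(1/L)$ under lower-ring exchanges. By (10), (12) and Lemma 2, we may replace $\eta_{x_c}$ successively by $U_{x_c}$, $\varphi_c(V_{x_c})$ and $\varphi_c(\bar\zeta)$. This gives
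$$
\sum_{c,r}\frac1{\delta_c}\Big\langle\big(y_{c,r}-\Theta_c(\bar\zeta)\big)\big(\Theta_c^{-1}(y_{c,r})-z\big)\Big\rangle=o(1). \tag{18}
$$

Put $Y=\sum_{c,r}\langle(y_{c,r}-\Theta_c(\bar\zeta))^2\rangle$. With $\bar\zeta$ in place of $z$, the left side of (18) is at least $Y/C$, by the bounds on the slope of $\Theta_c$. By Cauchy–Schwarz, this substitution costs at most $C\alpha_M\sqrt{MY}+o(1)$. Hence
$$
\limsup_{L\to\infty}Y\le CM\alpha_M^2 .
$$

Finally, $\sum_rp_{c,r}=\delta_c+O(1/M)$ and $\sum_c\delta_c\Theta_c=\sum_cw_c\varphi_c$. Combining these with (17) and $\bar\eta+\bar\zeta=N/L$, we obtain
$$
\limsup_{L\to\infty}\big\langle(T(\bar\zeta)-2\rho)^2\big\rangle\le\frac{C\log^2M}M .
$$
Let $M\to\infty$. Since $T'\ge1$, the lemma follows. ∎

*Proof of Theorem 1(ii).* Lemmas 2 and 3 give $V_x\to v_\infty$ in mean square, uniformly in $x$. By (12), $U_{x_c}\to\varphi_c(v_\infty)$. Rule (10) with $F=1$ converts these into the stated limits of $\langle\zeta_x\rangle$ and $\langle\eta_{x_c}\rangle$. Lastly, $\chi=1-2L\langle\bar\zeta\rangle/N\to1-v_\infty/\rho$. ∎

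## IV. Conclusions

For the two-channel model of [4], the mass displacement is given by (5), and it changes sign at most once as the drift increases. On large rings with macroscopically separated channels, a strong drive makes the driven ring a uniform reservoir. Unless all biases are equal, independent walkers then always leave that ring. With exclusion, the direction is independent of the channels exactly when $\rho\le\frac13$ or $\rho\ge\frac23$.

The scale $\varepsilon\sim1/L$ separating the two regimes of Theorem 1 cannot be improved. In the geometry (1), formula (5) has a limit that depends on $E$ when $\varepsilon L\to E\in(0,\infty)$, and it passes from $0$ to $\kappa^2$ as $E$ grows.

We have not treated this crossover for the exclusion process. The reversal with density in Theorem 3(d) has the same orientation as the one observed in [1]. That model has nearest-neighbor exclusion and unbiased exchange between lanes, however, and our results do not cover it.
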